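# Arbitrary dynamics in a nonlocal model of clonal selection with mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leukemic clones compete for a common signal that controls their self-renewal. In the two-compartment model of Busse, Gwiazda and Marciniak-Czochra, this competition selects the clones with the highest self-renewal, and the cell counts converge. The long-time behaviour with mutations was left open. We show that it can be arbitrary. For all kinetic constants and every positive mutation rate, any flow on a compact manifold is reproduced on an attracting invariant manifold, up to one extra phase variable and an arbitrarily small error. The self-renewal function can be chosen almost constant, and the mutation kernel smooth, positive and symmetric. In particular, the model admits any number of stable cycles, attracting tori of any dimension, and robust chaos. The same holds for the logistic selection–mutation equation. If mutations are instead tied to self-renewing divisions, all solutions converge when the proliferation rate is constant, but arbitrarily small variations of this rate again allow arbitrary dynamics.

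## 1 Introduction

An acute leukemia usually consists of several clones, whose proportions change between diagnosis and relapse [8]. Busse, Gwiazda and Marciniak-Czochra [5] described this process by a model with two compartments. Dividing cells, with density $u(t,x)$, carry a trait $x$ that determines their maximal self-renewal fraction $a(x)$. Mature cells, with total count $\rho(t)$, consume a signal $s$ that promotes self-renewal. It is proved in [5] that the population concentrates at the maxima of $a$ and that the cell counts approach an equilibrium. The extension to a model with an integral mutation operator is posed there as an open question.

With such an operator the model reads

$$
\begin{aligned}
\partial_t u&=(2a(x)s-1)\,p\,u+\varepsilon p\,(\mathcal Ku-u),\\
\rho'&=2p\int_\Omega(1-a(x)s)\,u\,dx-d\rho,\qquad s=\frac1{1+K\rho},
\end{aligned}\tag{1}
$$

where $\mathcal Ku(x)=\int_\Omega\kappa(x,y)u(y)\,dy$. Here $p$ is the proliferation rate, $d$ the clearance rate, $\varepsilon p$ the mutation rate, and $\kappa(\cdot,y)$ the distribution of the mutants of trait $y$.

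Busse, Cuadrado and Marciniak-Czochra [4] proved existence and uniqueness of a nontrivial steady state for a system of this type, and established its local stability by means of the Weinstein–Aronszajn determinant. There are good reasons to expect global convergence as well. All clones interact through one scalar, and they respond to it monotonically. Without heterogeneity the equilibrium is globally stable [12]. For symmetric $\kappa$ and a frozen signal, the equation for $u$ is self-adjoint. Convergence or stability has also been proved for several related selection–mutation equations [3, 6, 7].

Oscillations are known to appear when a third maturation stage is added [16, 17]. They also occur in diploid selection–mutation equations [14], and in a chain of phenotypes with unequal competitive weights [9, Remark 2]. Arbitrary dynamics were constructed by Smale [21] for competitive systems with freely chosen interactions. Realisation results for parabolic equations, including equations with a nonlocal term, go back to Fiedler and Poláčik [11, 19].

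We prove that system (1) itself, with its two compartments and its given feedback law, can reproduce any finite-dimensional dynamics. The difficulty is that no nonlinear term is at our disposal. Moreover, cell numbers are positive, so the contributions of different clones cannot be subtracted from one another.

The proof uses two classical ideas: chains of compartments approximate delays [18], and nonlinear functions of linear filters approximate general responses [2]. We show that a chain of almost identical clones computes the exponential of a linear filter of the signal. One such chain makes the population oscillate with frequencies $1,\dots,N$. Further chains steer these oscillations, and phase shifts supply the missing negative signs.

Section 2 states the results and the steps of the proof. Section 3 constructs the dynamics on a tree of clones, and Section 4 transfers them to system (1). Section 5 completes the proof, Section 6 treats two other models, and Section 7 discusses the conclusions. The perturbation results are collected in the Appendix.

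## 2 Main results

Let $\Omega=(0,1)$. We regard (1) as a smooth ordinary differential equation in $L^1(\Omega)\times\mathbb R$.

**Assumptions 1.**

1. $p,d,K>0$ and $0<\varepsilon\le1$.
2. $a\in C^\infty(\overline\Omega)$ and $\frac12<a<1$.
3. $\kappa\in C^\infty(\overline\Omega\times\overline\Omega)$ is strictly positive and symmetric, and $\int_\Omega\kappa(x,y)\,dx=1$.

Let $M$ be a compact connected smooth manifold without boundary, and let $F$ be a smooth vector field on $M$. We write $\Phi^F$ for its time-one map and put $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Definition 1.** A system *realises $F$ with accuracy $\eta$* if there are a time $T>0$ and a $C^1$ embedding of $\mathbb T\times M$ into the phase space with the following properties.

- The image $\mathcal M$ consists of nonnegative states and is invariant under the flow.
- $\mathcal M$ is normally attracting (see Section 8.2), and it attracts a neighbourhood exponentially.
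- The time-$T$ map on $\mathcal M$ is $\eta$-close in $C^1$ to
$$(\varphi,\xi)\mapsto(\varphi+1,\Phi^F(\xi)).\tag{2}$$

**Theorem 1 (Arbitrary dynamics).** *Let $p,d,K>0$, $\varepsilon\in(0,1]$ and $\bar a\in(\frac12,1)$ be given. For every $(M,F)$ and every $\eta>0$ there are $a$ and $\kappa$ satisfying Assumptions 1, with $\|a-\bar a\|_\infty<\eta$, such that system (1) realises $F$ with accuracy $\eta$. This property persists under small changes of $p,d,K,\varepsilon$ and uniformly small changes of $a,\kappa$.*

**Corollary 1.** *For all $p,d,K,\varepsilon$ as above, each of the following occurs for suitable $a,\kappa$ satisfying Assumptions 1, and persists under small perturbations:*

1. *any prescribed finite number of exponentially stable periodic orbits;*
2. *an attracting invariant torus of any prescribed dimension, containing no steady state;*
3. *an attracting invariant manifold on which the flow has positive topological entropy and every orbit has a positive Lyapunov exponent.*

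**Remark 1.** The extra phase cannot simply be dropped. The positive steady state of (1) is unique, whereas $F$ may have many hyperbolic zeros. Note also that $a$ and $\kappa$ depend on $\varepsilon$. Theorem 1 therefore does not conflict with stability results that fix $a,\kappa$ and then let $\varepsilon\to0$. It shows that no smallness condition on the mutation rate can work for all landscapes and kernels.

The phenomenon is not specific to the two-compartment structure. Consider the logistic selection–mutation equation

$$\partial_tu=\Big(r(x)-c(x)\int_\Omega u\,dy\Big)u+\varepsilon(\mathcal Ku-u).\tag{3}$$

For constant $c$, a normalisation reduces it to a linear equation.

**Theorem 2 (Logistic competition).** *For every $\varepsilon>0$, $(M,F)$ and $\eta>0$, there are smooth $r,c$ within $\eta$ of the constant $1$, and $\kappa$ as in Assumptions 1, such that equation (3) realises $F$ with accuracy $\eta$.*

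Finally, suppose that mutations arise only in self-renewing daughter cells, each with probability $\varepsilon$. Allowing $p=p(x)$, we obtain

$$
\begin{aligned}
\partial_tu&=(2as-1)\,p\,u+2\varepsilon s\,\big(\mathcal K(pau)-pau\big),\\
\rho'&=2\int_\Omega p\,(1-as)\,u\,dx-d\rho,\qquad s=\frac1{1+K\rho}.
\end{aligned}\tag{4}
$$

**Theorem 3 (Mutations at self-renewal).**

1. *Let $p$ be constant and let Assumptions 1 hold. Every solution of (4) with nonnegative data and $u(0)\ne0$ converges in $L^1(\Omega)\times\mathbb R$ to the unique positive steady state.*
2. *Let $\bar p,d,K>0$, $\varepsilon\in(0,1]$ and $\bar a\in(\frac12,1)$ be given. For every $(M,F)$ and $\eta>0$, there are smooth $p,a$ within $\eta$ of $\bar p,\bar a$, and $\kappa$ as in Assumptions 1, such that (4) realises $F$ with accuracy $\eta$.*

The proof of Theorem 1 is a sequence of approximations, which we compare by the following notion. Products of spaces carry the maximum norm.

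**Definition 2.** Let $O\subset\mathbb R^m$ be bounded and open, and let $\Phi$ be a $C^1$ map near $\overline O$ with $\Phi(\overline O)\subset O$. A system *imitates $\Phi$ within $\eta$* if there are

- a Banach space $E$ with open unit ball $B_E$,
- a chart $O\times B_E$ of an open part of the phase space, and
- a time $T>0$,

such that the time-$T$ map has $C^1$ distance less than $\eta$ from $(q,y)\mapsto(\Phi(q),0)$.

Here $\eta$ is always smaller than $1$ and than $\operatorname{dist}(\Phi(\overline O),\partial O)$. In finite dimensions we require the chart to extend to a neighbourhood of its closure.

Imitation survives small $C^1$ perturbations of the equation. It is also transitive. If a finite-dimensional system imitates $\Phi$ within $\eta$, and another system imitates its time-$T$ map within $\eta'$, then the second system imitates $\Phi$ within $\eta+\eta'$.

*Step 1. Positive combinations of exponentials.* Let $\mathbb T$ act on $\mathbb C^N$ by $(R_\theta X)_k=e^{\mathrm ik\theta}X_k$. A vector field $G$ is *equivariant* if $G(R_\theta X)=R_\theta G(X)$. For a real function $\Psi$ put

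$$\Psi_k(X)=\frac1{2\pi}\int_0^{2\pi}e^{-\mathrm ik\theta}\,\Psi(R_\theta X)\,d\theta,\qquad G^\Psi=(k\Psi_k)_{k=1}^N .$$

**Lemma 1.** *On any ball centred at $0$, every smooth equivariant field is a $C^1$ limit of fields $G^\Psi$, where $\Psi=\sum_{j\geq 1}\beta_je^{\mu_j}$ is a finite sum with $\beta_j>0$ and real linear functionals $\mu_j$.*

*Step 2. Dynamics on a tree.* Let $V$ be the vertex set of a finite tree. Let $L$ be a matrix whose off-diagonal entries are positive on the edges and zero elsewhere. Let $C=\operatorname{diag}(c_i)$ with $c_i>0$, and let $w$ be a positive vector. We call

$$U'=LU+S\,CU,\qquad S=-\frac{w\cdot LU}{w\cdot CU},\qquad U>0,\quad w\cdot U=1,\tag{5}$$

a *tree system*. The scalar $S$ is the signal that keeps $w\cdot U$ constant. Multiplying $C$ by a positive number does not change the system. A diagonal rescaling of $U$ replaces $w$ by any other positive vector, and preserves $C$ and the pattern of $L$.

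**Lemma 2.** *Let $G$ be a smooth, compactly supported, equivariant field on $\mathbb C^N$. Let $O$ be bounded and open with $\Phi^G(\overline O)\subset O$. For all small $\eta,\gamma>0$ there is a tree system with $1<c_i<1+\gamma$ that imitates $\Phi^G$ within $\eta$.*

*Step 3. Transfer to the clonal model.*

**Lemma 3.** *Given $p,d,K,\varepsilon,\bar a$ and $\eta_0>0$, there is $\gamma>0$ with the following property. If a tree system with $1<c_i<1+\gamma$ imitates a map $\Phi$ within $\eta$, then so does system (1), for some $a,\kappa$ satisfying Assumptions 1 and $\|a-\bar a\|_\infty<\eta_0$. The states with fibre coordinate $y=0$ are positive.*

## 3 Proof of the realisation on trees

### 3.1 Removal of negative coefficients

*Proof of Lemma 1.* Let $G$ be equivariant and put $\Psi^0=\sum_k(G_k+\overline{G_k})/k$. Under $R_\theta$, the function $G_k$ is multiplied by $e^{\mathrm ik\theta}$ and $\overline{G_k}$ by $e^{-\mathrm ik\theta}$. Hence $G^{\Psi^0}=G$.

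Polynomials are $C^1$ limits of divided differences of real exponentials. So $\Psi^0$ can be approximated in $C^1$ on the ball by a finite sum $\sum\beta_je^{\mu_j}$ with real coefficients. The map $\Psi\mapsto G^\Psi$ is linear and continuous in $C^1$.

It remains to remove the negative coefficients. The function

$$\sum_{n=0}^N\exp\mu\big(R_{2\pi n/(N+1)}X\big)$$

is invariant under $R_{2\pi/(N+1)}$, so its Fourier components of orders $1,\dots,N$ vanish. We may therefore replace $-e^{\mu}$ by the sum of the terms with $n=1,\dots,N$ without changing $G^\Psi$. ∎

### 3.2 Chains of clones

*Proof of Lemma 2.* Let $D$ be a closed ball centred at $0$ whose interior contains $\overline O$ and the support of $G$. By Lemma 1, choose $\Psi=\sum_{j\ge1}\beta_je^{\mu_j}$ such that $G^\Psi$ is so close to $G$ in $C^1(D)$ that their time-one maps differ by less than $\eta/4$ in $C^1(\overline O)$.

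We next choose a small $\delta$, then a small $\tau$, and finally a large integer $\nu$.

**(i) A linear filter.** Regard $\mathbb C^N$ as a real vector space, and define

$$(JX)_k=\mathrm ikX_k,\qquad \ell_0(X)=2\operatorname{Re}\sum_kX_k,\qquad B=\mathrm i\delta\,(1,\dots,1),$$

$$A=(I+B\ell_0)J,\qquad Q=I+A/\nu .$$

Here $B\ell_0$ denotes the map $X\mapsto\ell_0(X)B$. Since $\ell_0(B)=0$,

$$(I-B\ell_0)A=J.\tag{6}$$

The eigenvalues $\pm\mathrm ik$ of $J$ are simple. First-order perturbation shows that those of $A$ are $\pm\mathrm ik-\delta k+O(\delta^2)$, with a uniformly well-conditioned eigenbasis. Thus, for small $\delta$ and $\nu\ge\nu_0(\delta)$,

$$\|Q^n\|\le C_0\,e^{-\delta n/(4\nu)}\qquad(n\ge0),\tag{7}$$

where $C_0$ is independent of $\delta$ and $\nu$. Put

$$\mu_0=0,\qquad \ell_j=\ell_0+\mu_j,\qquad \gamma_{j,n}=\ell_j(Q^nB).$$

By (7), $\gamma_{j,n}=O(\delta)$ uniformly. We take $\delta$ so small that one common multiple of the numbers $1$ and $1+\gamma_{j,n}$ lies in $(1,1+\gamma)$.

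Let $t_m=2\pi m/(2N+1)$ for $m=1,\dots,2N$. The functionals $\ell_0\circ e^{t_mJ}$ form a basis of the dual space. Indeed, a trigonometric polynomial of degree at most $N$ with mean zero sums to zero over the $2N+1$ equidistant nodes. If it vanishes at $2N$ of them, it vanishes at all of them, and hence identically. By continuity, the functionals $\ell_0\circ e^{t_mA}$ also form a basis when $\delta$ is small. We now fix $\delta$.

**(ii) The tree.** Take a root and attach one chain for each $j\ge0$. The vertices of chain $j$ are $(j,n)$ with $0\le n<\nu^2$, and $(j,\nu^2)$ denotes the root. Consider

$$
\begin{aligned}
U_{\rm root}'&=S\,U_{\rm root},\\
U_{j,n}'&=\nu\,(U_{j,n+1}-U_{j,n})+(1+\gamma_{j,n})\,S\,U_{j,n}.
\end{aligned}\tag{8}
$$

For the moment, only the tips $(j,0)$ carry weights, namely $w_0=1$ and $w_j=\tau\beta_j$ for $j\ge1$. The signal $S$ is determined as in (5).

The ratios $v_{j,n}=U_{j,n}/U_{\rm root}$ are coordinates on the phase space. With $W=\sum_jw_jv_{j,0}$, the constraint gives $U_{\rm root}=1/W$. Therefore

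$$v_{j,n}'=\nu(v_{j,n+1}-v_{j,n})+\gamma_{j,n}Sv_{j,n},\qquad v_{j,\nu^2}=1,\qquad S=-(\ln W)'.$$

Adjoin an auxiliary variable $X\in\mathbb C^N$ satisfying

$$X'=AX+BS,$$

and define $\psi$ by

$$v_{j,n}=e^{\ell_j(Q^nX)}(1+\psi_{j,n}).\tag{9}$$

Since $A=\nu(Q-I)$, we have

$$\frac{d}{dt}\ell_j(Q^nX)=\nu\Delta_{j,n}+\gamma_{j,n}S,\qquad \Delta_{j,n}:=\ell_j(Q^{n+1}X)-\ell_j(Q^nX)=\frac{\ell_j(Q^nAX)}\nu .$$

The terms containing $S$ thus cancel in the equation for $\psi$:

$$\psi_{j,n}'=\nu e^{\Delta_{j,n}}(\psi_{j,n+1}-\psi_{j,n})+\nu\big(e^{\Delta_{j,n}}-1-\Delta_{j,n}\big)(1+\psi_{j,n}).\tag{10}$$

The boundary value is $\psi_{j,\nu^2}=\exp(-\ell_j(Q^{\nu^2}X))-1$.

To remove $S$ from the equation for $X$ as well, set

$$\omega=\ell_0(X)-\ln W=-\ln\Big(1+\psi_{0,0}+\tau\sum_{j\ge1}\beta_je^{\mu_j(X)}(1+\psi_{j,0})\Big),\qquad Y=X-B\omega .$$

Then $\omega'=\ell_0(X')+S$. By (6) and $\ell_0(B)=0$,

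$$Y'=(I-B\ell_0)X'-BS=JX=JY+JB\,\omega .\tag{11}$$

For small $\tau$, $Y\in D$ and $|\psi_{j,0}|\le\frac12$, the relation $Y=X-B\omega$ can be solved for $X$. The solution depends smoothly on $Y$ and on the finitely many $\psi_{j,0}$, with bounds independent of $\tau$ and $\nu$. Equations (10) and (11) therefore form a closed system for $(Y,\psi)$.

**(iii) The limiting oscillator.** Set $\psi=0$ in (11). Since $(JB)_k=-\delta k$, we obtain

$$Y_k'=\mathrm ikY_k+\tau\delta\,k\,\Psi(Y)+O(\tau^2),\tag{12}$$

with a remainder that is $O(\tau^2)$ in $C^2(D)$. In the rotating frame $Y=R_tZ$, this system is $2\pi$-periodic, and its average is $Z'=\tau\delta\,G^\Psi(Z)$.

The averaging theorem [20] provides a periodic change of variables, equal to the identity up to $O(\tau)$, after which the system differs from its average by $O(\tau^2)$ in $C^1$. Choose $\tau=1/(\delta T)$ with $T\in2\pi\mathbb N$. As $T\to\infty$, the time-$T$ map of (12) converges in $C^1(\overline O)$ to the time-one map of $G^\Psi$. Up to time $T$, the orbits remain in the interior of $D$, and the derivative of the flow is bounded by a constant $C_1$ independent of $T$.

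**(iv) The errors in the chains.** Use the norm

$$\|\psi\|=\max_{j,\;n<\nu^2}e^{\delta n/(8\nu)}|\psi_{j,n}| .$$

Write (10) as $\psi'=\mathcal A(Y,\psi)\psi+b(Y,\psi)$. The operator $\mathcal A$ is given by the first term of (10), with the boundary value replaced by zero. The function $b$ contains the second term and the boundary contribution.

By (7), both $\Delta_{j,n}$ and its derivative in $X$ are $O(\nu^{-1}e^{-\delta n/(4\nu)})$. This gives three estimates.

- In the weighted variables, $\mathcal A$ has nonnegative off-diagonal entries. Its row sums are at most $-\nu e^{\Delta_{j,n}}(1-e^{-\delta/(8\nu)})$, which is at most $-\delta/16$ for large $\nu$. Its evolution operators therefore have norm at most $e^{-\delta t/16}$.
- The derivative of $\nu e^{\Delta_{j,n}}$ is uniformly bounded. Hence $\|D\mathcal A\|\le C_2$, with $C_2$ independent of $\tau$ and $\nu$.
- The second term of (10) is $O(1/\nu)$ in $C^1$. The boundary contribution is $O(\nu e^{-\delta\nu/8})$ in $C^1$. Hence $b\to0$ in $C^1$ as $\nu\to\infty$.

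Lemma 4 of the Appendix now applies. After a rescaling $\psi=\vartheta_\nu\tilde\psi$ with $\vartheta_\nu\to0$, the time-$T$ map of (10), (11) differs in $C^1$ from the pair (time-$T$ map of (12), $0$) by at most

$$(1+C_1C_2T)\,e^{-\delta T/16}+o(1)\qquad(\nu\to\infty).\tag{13}$$

**(v) Elimination of the auxiliary variable.** The variables $(X,\psi)$ have $2N$ more components than $v$. Put $n_m=\lfloor\nu t_m\rfloor$ and impose

$$\psi_{0,n_m}=0,\qquad m=1,\dots,2N.\tag{14}$$

Since $Q^{n_m}\to e^{t_mA}$, the functionals $\ell_0\circ Q^{n_m}$ form a basis with uniformly bounded inverse. Thus (9) and (14) determine $(X,\psi)$ from $v$. The pairs $(Y,\tilde\psi)$ satisfying (14) give a chart of the phase space of (8).

To compute the time-$T$ map in this chart, we solve (10), (11) and then restore (14) without changing $v$. The restored pair $(\hat X,\hat\psi)$ is given by

$$\ell_0\big(Q^{n_m}(\hat X-X)\big)=\ln(1+\psi_{0,n_m}),\qquad 1+\hat\psi_{j,n}=(1+\psi_{j,n})\,e^{-\ell_j(Q^n(\hat X-X))}.$$

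Moreover, $Y=(I-B\ell_0)X+B\ln W$ and $W$ is unchanged, so $\hat Y-Y=(I-B\ell_0)(\hat X-X)$.

Both $\hat Y-Y$ and $\hat\psi$ depend only on $\psi$ and vanish at $\psi=0$. By (7), their derivatives near $\psi=0$ are bounded independently of $\tau$ and $\nu$. Restoring (14) therefore multiplies the error (13) by at most a fixed constant. Taking first $T$ and then $\nu$ large, we conclude that (8) imitates $\Phi^G$ within $\eta$.

Finally, give small positive weights to the other vertices, and add a small positive backward rate on each edge. In the coordinates $v$ this is an arbitrarily small smooth perturbation on compact sets, so the imitation persists. After multiplying $C$ by a constant as in (i), we have the required tree system. ∎

## 4 Proof of the transfer to the clonal model

This section proves Lemma 3. Put

$$\rho_*=\frac{2\bar a-1}K,\qquad \sigma=2\bar as-1,\qquad \chi=\frac{K\rho_*}{1+K\rho_*}\in\big(0,\tfrac12\big).$$

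At $\rho=\rho_*$ we have $\sigma=0$ and $d\sigma/d\rho=-\chi/\rho_*$.

Fix $c_*<1$ close to $1$, and take $\gamma$ small. We require that $1-c_*$ and $\gamma$ be less than $\min(\varepsilon/16,\eta_0)$, and that $\frac12<\bar ac_*<\bar a(1+\gamma)<1$. One further restriction on $\gamma$ appears below.

### 4.1 Finitely many clones

Rescale the given tree system so that its weights are

$$w_i=\frac{c_i-c_*}{1-c_*}.$$

To each vertex $i$ associate a clone with mass $u_i$ and self-renewal fraction $\bar ac_i$. Attach to it a second clone, with mass $u_i^*$ and self-renewal fraction $\bar ac_*$.

For small $h>0$, let clone $i$ mutate into a neighbour $i'$ at rate $hL_{i'i}$, and into its attached clone at rate

$$p(c_i-1)-h\sum_{i'}L_{i'i}.$$

The sum includes $i'=i$. These rates are positive, and their total for each clone is less than $\varepsilon p$. The model becomes

$$
\begin{aligned}
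u_i'&=pc_i\sigma u_i+h(Lu)_i,\\
(u_i^*)'&=p\big(c_*(1+\sigma)-1\big)u_i^*+\Big(p(c_i-1)-h\sum_{i'}L_{i'i}\Big)u_i,\\
\rho'&=p\sum_i\big(2-c_i(1+\sigma)\big)u_i+p\big(2-c_*(1+\sigma)\big)\sum_iu_i^*-d\rho .
\end{aligned}\tag{15}
$$

For $h=0$, the positive equilibria form the manifold

$$\rho=\rho_*,\qquad u_i^*=\frac{c_i-1}{1-c_*}\,u_i,\qquad w\cdot u=\frac{d\rho_*}p.\tag{16}$$

We check that it is normally attracting. In the range of the linearisation, the $u$-component has the form $\theta Cu$. Let $m$ and $\varrho$ be the perturbations of $\sum u_i^*$ and $\rho$, and put $\hat\sigma=-\chi\varrho/\rho_*$. Then

$$
\begin{aligned}
\theta'&=p\hat\sigma,\\
m'&=-p(1-c_*)m+p\theta\sum(c_i-1)c_iu_i+pc_*\hat\sigma\sum u_i^*,\\
\varrho'&=p\theta\sum(2-c_i)c_iu_i+p(2-c_*)m-p\hat\sigma\Big(\sum c_iu_i+c_*\sum u_i^*\Big)-d\varrho .
\end{aligned}
$$

All other normal eigenvalues equal $-p(1-c_*)$. As $\gamma\to0$, the coefficients of this $3\times3$ system converge, uniformly on (16) and uniformly over all trees. The limiting characteristic polynomial is

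$$\big(\lambda+p(1-c_*)\big)\big(\lambda^2+d(1-\chi)\lambda+\chi dp\big),$$

whose roots have negative real parts. We fix $\gamma$, independently of the tree, so that all normal eigenvalues have negative real parts.

The reduced vector field on (16) is the projection of the terms of order $h$ along the fast directions. Its $u$-component is therefore $Lu+SCu$ for some scalar $S$. Tangency to (16) forces $S$ to have the value in (5). After division of $u$ by $d\rho_*/p$, the reduced system is exactly the given tree system.

Let $T$ be the time in its imitation of $\Phi$. Apply Fenichel's theorem (Section 8.2) to a compact part of (16) whose interior contains the relevant orbits up to time $T$. For small $h$, system (15) imitates the time-$T$ map of the tree system as accurately as we wish, with time $T/h$.

We take the fast coordinates in a small ball independent of $h$. Then all masses are positive and $|\sigma|<\varepsilon/16$ along these orbits. The derivative of the flow up to time $T/h$ is bounded independently of $h$.

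### 4.2 A smooth symmetric kernel

Fix a small $h$. Give each attached clone a very small rate of mutation back to its parent. Now let $i,j$ range over all clones, and denote the rate from $j$ to $i$ by $m_{ij}$.

The mutation graph is a tree, and all its edges have positive rates in both directions. Proceeding outwards from the root, we find numbers $V_i>0$ with

$$m_{ij}V_j=m_{ji}V_i,\qquad\sum_iV_i=1.$$

Add a sufficiently small positive multiple of $V_i$ to every $m_{ij}$ with $i\ne j$. This preserves the balance relation. Both changes can be made so small that the conclusions of Section 4.1 remain valid.

Define $P_{ij}=m_{ij}/(\varepsilon p)$ for $i\ne j$, and choose $P_{jj}$ so that each column sums to one. Then all $P_{ij}$ are positive, and $P_{ij}/V_i$ is symmetric.

Divide $\Omega$ into intervals $I_i$ of lengths $V_i$. By mollification, choose smooth partitions of unity $\chi_i^{(k)}$ with $\int\chi_i^{(k)}=V_i$ and $\chi_i^{(k)}\to\mathbf 1_{I_i}$ in $L^1$. With $a_i$ the self-renewal fraction of clone $i$, put

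$$a(x)=\sum_ia_i\chi_i^{(k)}(x),\qquad \kappa(x,y)=\sum_{i,j}\frac{P_{ij}}{V_i}\,\chi_i^{(k)}(x)\,\chi_j^{(k)}(y).\tag{17}$$

These functions satisfy Assumptions 1, and $\|a-\bar a\|_\infty<\eta_0$.

The first equation of (1) has the form

$$\partial_tu=-\lambda u+e_1u+\mathcal K(e_2u),\qquad \|e_1\|_\infty\le\lambda/4,\tag{18}$$

with $\lambda=e_2=\varepsilon p$ and $e_1=p(2as-1)$. The bound on $e_1$ holds when $|\sigma|\le\varepsilon/16$.

Let $\Pi$ replace a function by its mean on each $I_i$. Take as base variable $q$ the masses $\int_{I_i}u$ together with $\rho$, and put $y=(I-\Pi)u$. The equation for $q$ is the finite system above, with two additional terms. One tends to zero in $C^1$ as $k\to\infty$. The other is linear in $y$, with uniformly bounded smooth coefficients.

The equation for $y$ is

$$y'=\big[-\lambda y+(I-\Pi)(e_1y)\big]+(I-\Pi)(e_1\Pi u)+(I-\Pi)\mathcal K(e_2u).$$

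Since $\|I-\Pi\|\le2$ on $L^1$, the evolution operators of the bracket have norm at most $e^{-\lambda t/2}$. The derivative of this operator with respect to $q$ is bounded independently of $h$ and $k$.

The last two terms tend to zero in $C^1$ on bounded sets. Indeed, $e_1$ and its derivatives in $q$ converge in $L^1$ to step functions. Also, $\|(I-\Pi)\mathcal K\|_{L^1\to L^1}\to0$, because $\|(I-\Pi)\chi_i^{(k)}\|_{L^1}\to0$.

By Lemma 4, system (1) imitates the time-$T/h$ map of the finite system with error at most

$$\mathrm{const}\,(1+T/h)\,e^{-\lambda T/(2h)}+o(1)\qquad(k\to\infty).$$

The constant is independent of $h$. Choose first $h$ small and then $k$ large, and use transitivity. States with vanishing fibre coordinate are positive step functions with $\rho>0$. This proves Lemma 3. ∎

## 5 Proof of the main result

*Proof of Theorem 1.* Embed $M$ smoothly in $\mathbb C^{N-1}$ for some $N$. Let $\pi$ be the nearest-point projection onto $M$, and let $\tilde F$ be a smooth extension of $F$. On $\{X_1\ne0\}\subset\mathbb C^N$ use the coordinates

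$$X_1=|X_1|e^{\mathrm i\varphi},\qquad X_k=\xi_ke^{\mathrm ik\varphi}\quad(2\le k\le N).$$

In these coordinates $R_\theta$ only shifts $\varphi$. Near $\mathcal M_0=\{|X_1|=1,\ \xi\in M\}\cong\mathbb T\times M$, define $G$ by

$$\varphi'=1,\qquad |X_1|'=-\Lambda(|X_1|-1),\qquad \xi'=\tilde F(\xi)-\Lambda(\xi-\pi(\xi)).$$

Multiplication by an invariant cut-off makes $G$ a smooth, compactly supported, equivariant field. For large $\Lambda$, the manifold $\mathcal M_0$ is normally attracting and has a small tubular neighbourhood $O$ with $\Phi^G(\overline O)\subset O$. On $\mathcal M_0$, the map $\Phi^G$ equals (2).

Take $\gamma$ from Lemma 3 with $\eta_0=\eta$. By Lemmas 2 and 3, system (1) imitates $\Phi^G$ with any prescribed accuracy, for suitable $a$ and $\kappa$. The persistence theorem of Section 8.2 gives a normally attracting invariant manifold $\mathcal M$ of the corresponding time-$T$ map. On it, this map is $\eta$-close to (2) in $C^1$.

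The manifold $\mathcal M$ is the maximal invariant set in a neighbourhood. For small $|t|$, its image under the flow at time $t$ is also invariant under the time-$T$ map and lies in that neighbourhood. This image is therefore contained in $\mathcal M$, so $\mathcal M$ is invariant under the flow.

Furthermore, $\mathcal M$ is the limit of the forward images of $\mathcal M_0\times\{0\}$. These consist of nonnegative states, since (1) preserves nonnegativity. Hence so does $\mathcal M$.

Finally, the perturbations allowed in the theorem change the vector field by a small amount in $C^1$ near the relevant orbits. They therefore preserve the imitation and its consequences. ∎

*Proof of Corollary 1.* The map (2) moves every point by a fixed positive distance. For small $\eta$, the manifold $\mathcal M$ thus contains no steady state. Taking $M$ to be a torus or a point, with $F=0$, proves assertion 2.

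For assertion 1, take a field on the circle with the prescribed number of hyperbolic sinks. Each sink gives a normally attracting circle of (2). These circles persist and, as above, are invariant under the flow. They contain no steady state, so they are exponentially stable periodic orbits.

For assertion 3, let $F$ generate the geodesic flow of a compact hyperbolic surface. The map (2) sends a narrow cone field around the unstable direction strictly into itself, and expands its vectors by a factor greater than $2$. Both properties are open in $C^1$, so every orbit on $\mathcal M$ has a positive Lyapunov exponent. A short curve tangent to the cones is stretched by at least $2^n$ in $n$ steps. It therefore contains at least $\mathrm{const}\cdot2^n$ points whose orbits separate by a fixed distance within $n$ steps. Hence the entropy is positive. ∎

## 6 Extension to other selection–mutation models

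Only Lemma 3 uses the form of system (1). We give its counterparts for (3) and (4). Neither requires attached clones.

*Proof of Theorem 2.* Normalise the tree system so that $w_i=1$. Take mutation rates $hL_{i'i}$, competition coefficients $c_i$, and growth rates $r_i=c_i+h\sum_{i'}L_{i'i}$. The finite version of (3) is

$$u_i'=c_i\Big(1-\sum_ju_j\Big)u_i+h(Lu)_i .$$

For $h=0$, the simplex $\sum u_i=1$ consists of equilibria with normal eigenvalue $-\sum c_iu_i<0$. The reduced system is (5), so Fenichel's theorem applies as in Section 4.1.

Interpolate $r$ and $c$ as in (17). Equation (3) has the form (18), with $\lambda=e_2=\varepsilon$ and $e_1=r-c\int u$. The bound on $e_1$ holds near the simplex when $\gamma$ and $h$ are small. Sections 4.2 and 5 now apply. ∎

*Proof of Theorem 3, part 2.* Put $p_i=\bar pc_i$ and normalise the tree system so that $w_i=p_i$. Choose

$$a_i=\bar a(1+h\alpha_i),\qquad \alpha_i=\frac1{p_i}\sum_{i'}L_{i'i},\qquad P_{i'i}=\frac{hL_{i'i}}{\varepsilon p_i(1+h\alpha_i)}\quad(i'\ne i),$$

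and choose the diagonal entries so that the columns of $P$ sum to one. The finite version of (4) is

$$u_i'=p_i\sigma u_i+h(1+\sigma)(Lu)_i,\qquad \rho'=(1-\sigma)\sum p_iu_i-d\rho+O(h).$$

For $h=0$, the positive equilibria are given by $\rho=\rho_*$ and $\sum p_iu_i=d\rho_*$. Their two normal eigenvalues solve

$$\lambda^2+d(1-\chi)\lambda+\frac\chi{\rho_*}\sum p_i^2u_i=0,$$

and so have negative real parts. The reduced system is again (5).

The matrix $P$ is supported on a tree, so the construction of the symmetric kernel applies to it. Interpolate $p$ and $a$ as in (17). The first equation of (4) has the form (18), with

$$\lambda=\varepsilon\bar p,\qquad e_1=p\big(2(1-\varepsilon)as-1\big)+\varepsilon\bar p,\qquad e_2=2\varepsilon pas .$$

The function $e_1$ is uniformly small when $\gamma$, $h$ and $\sigma$ are small. Sections 4.2 and 5 complete the proof. ∎

*Proof of Theorem 3, part 1.* Let $\rho_1=\int u$ and $\alpha(t)=\int au/\rho_1$. Mutations conserve the number of cells, so

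$$\rho_1'=(2\alpha s-1)p\rho_1,\qquad \rho'=2p(1-\alpha s)\rho_1-d\rho.\tag{19}$$

We first bound the masses by the quotient method of [5, Section 3.1]. For $t>0$,

$$\Big(\frac{\rho_1}\rho\Big)'\le\frac{\rho_1}\rho\Big(p+d-2p(1-\max a)\frac{\rho_1}\rho\Big).$$

Thus $\rho_1\le\mathrm{const}\cdot\rho$ for $t\ge1$. It follows that $\rho_1$ decreases whenever it is large, so $\rho_1$ and $\rho$ are bounded.

For $0<\beta<\min(1,d/p)$,

$$\Big(\frac\rho{\rho_1^\beta}\Big)'\le2p\rho_1^{1-\beta}-(d-\beta p)\frac\rho{\rho_1^\beta}.$$

Hence $\rho\le\mathrm{const}\cdot\rho_1^\beta$. Since $\min a>\frac12$, the mass $\rho_1$ increases whenever it is small. Both masses therefore stay in a compact subset of $(0,\infty)$ for $t\ge1$.

Because $p$ is constant, a change of time solves the first equation of (4):

$$u(t)=e^{-pt}e^{\theta(t)H}u(0),\qquad \theta(t)=2p\int_0^ts\,dt'\to\infty,\qquad Hu=(1-\varepsilon)au+\varepsilon\mathcal K(au).$$

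The operator $H$ is positive and irreducible. It is a compact perturbation of a multiplication operator, so its essential spectral radius is at most $\lambda_0=(1-\varepsilon)\max a$.

For $\lambda>\lambda_0$, the compact operator $u\mapsto\varepsilon\mathcal K\big(au/(\lambda-(1-\varepsilon)a)\big)$ has spectral radius at least

$$\varepsilon\,(\min\kappa)\int_\Omega\frac{a}{\lambda-(1-\varepsilon)a}\,dx .$$

This tends to infinity as $\lambda\downarrow\lambda_0$, since $a$ is Lipschitz. The radius is continuous in $\lambda$ and tends to zero as $\lambda\to\infty$, so it equals one at some $\lambda_1>\lambda_0$.

By Perron–Frobenius theory [3], $\lambda_1$ is a simple dominant eigenvalue of $H$, with a positive eigenfunction $\phi$ of mass one. Consequently $u/\rho_1\to\phi$ in $L^1$, and $\alpha(t)\to\int a\phi=\lambda_1\in(\frac12,1)$.

System (19) is thus asymptotically autonomous. Its limit has a globally asymptotically stable equilibrium in the open quadrant [12]. As the trajectory stays in a compact subset of the quadrant, it converges to this equilibrium; see [5, Section 4]. We obtain

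$$\rho\to\frac{2\lambda_1-1}K,\qquad u\to\frac{d\,(2\lambda_1-1)}{pK}\,\phi .$$

The limit is a steady state and does not depend on the initial data. ∎

## 7 Discussion

Equations (19) also hold for system (1). Under Assumptions 1, the boundedness and positivity of the cell counts found in [5] therefore survive the introduction of mutations. Convergence does not. Theorem 1 shows that a single negative feedback, rare symmetric mutations and weak selection together place no restriction on the type of long-time dynamics.

The mechanism is memory. The clonal composition records the past of the signal, and this record determines the future supply of mature cells. If all clones use the signal in exactly the same way, it only changes the speed of their evolution, as in the first part of Theorem 3. Arbitrarily small differences suffice to lose this property.

In the constructed examples, the mature cell count stays close to $\rho_*$, while minor clones change in abundance by factors of order one. In this model, nearly constant blood counts therefore do not imply that the clonal composition has settled.

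The examples are robust, but they are designed. They involve many clones, widely differing mutation rates and long time scales, and we do not claim that they describe typical leukemias. We also do not determine whether the same range of behaviour occurs for a prescribed mutation operator, such as a Gaussian convolution, when only $a$ may vary.

## 8 Appendix

### 8.1 Addition of stable variables

**Lemma 4.** *Let $f$ be a smooth vector field on $\mathbb R^m$ with flow $\Phi_t$, and let $O$ be bounded and open. Suppose that the orbits from $\overline O$ stay in the interior of a compact set $D$ for $0\le t\le T$, with $\|D\Phi_t\|\le C_1$. For Banach spaces $E_k$, consider smooth systems*

$$q'=f(q)+g_k(q,y),\qquad y'=\mathcal A_k(q,y)y+b_k(q,y)$$

*on $D\times\{y\in E_k:\|y\|\le\frac12\}$. Assume that:*

1. *$g_k$ is bounded in $C^2$, and $g_k(\cdot,0)\to0$ in $C^1$;*
2. *$b_k\to0$ in $C^1$;*
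3. *$\|D\mathcal A_k\|\le C_2$, and along any continuous path the evolution operators of $\mathcal A_k$ have norm at most $e^{-\alpha(t-t')}$, where $\alpha>0$.*

*Then there are $\vartheta_k\to0$ such that, in the variables $(q,\tilde y)=(q,y/\vartheta_k)$, the time-$T$ map on $O\times B_{E_k}$ has $C^1$ distance at most*

$$(1+C_1C_2T)e^{-\alpha T}+o(1)$$

*from $(q,\tilde y)\mapsto(\Phi_T(q),0)$.*

*Proof.* Choose $\vartheta_k\to0$ with $\|b_k\|_{C^1}/\vartheta_k\to0$. In the new variables, both $g_k$ and $b_k/\vartheta_k$ tend to zero in $C^1$ for $\|\tilde y\|\le2$. Variation of constants and Gronwall's inequality give, uniformly on $[0,T]$,

$$\|\tilde y(t)\|\le e^{-\alpha t}+o(1),\qquad q(t)=\Phi_t(q(0))+o(1).$$

In particular, the solutions stay in the domain.

A variation $(\hat q,\hat y)$ with initial norm at most one satisfies

$$
\begin{aligned}
\hat q'&=Df(q)\hat q+o(1)(|\hat q|+\|\hat y\|),\\
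\hat y'&=\mathcal A_k\hat y+(D_q\mathcal A_k\,\hat q)\,\tilde y+o(1)(|\hat q|+\|\hat y\|).
\end{aligned}
$$

By assumption 3 and Gronwall's inequality, it is bounded uniformly in $k$. Hence $\hat q(t)=D\Phi_t\,\hat q(0)+o(1)$, and

$$\|\hat y(T)\|\le e^{-\alpha T}+\int_0^Te^{-\alpha(T-t)}\,C_1C_2\,e^{-\alpha t}\,dt+o(1).$$

This is the required bound. ∎

### 8.2 Invariant manifolds

A compact invariant manifold of a map is *normally attracting* if the derivative of some iterate contracts the normal directions, and contracts them more strongly than any tangent vector. We use two standard results.

**Persistence [1, 13].** Let $\mathcal M_0\subset\mathbb R^m$ be a compact connected smooth manifold without boundary that is normally attracting for a diffeomorphism $\Phi$. Let $O$ be a sufficiently small tubular neighbourhood with $\Phi(\overline O)\subset O$.

Every $C^1$ map on $O\times B_E$ that is sufficiently close in $C^1$ to $(\Phi,0)$ has a normally attracting invariant $C^1$ manifold $\mathcal M$. It is a graph over $\mathcal M_0$, and it tends to $\mathcal M_0\times\{0\}$ in $C^1$ as the perturbation tends to zero. It attracts a neighbourhood exponentially and is the maximal invariant set there. It is the limit of the iterates of $\mathcal M_0\times\{0\}$.

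The required closeness can be chosen independently of $E$. Otherwise, take counterexamples on spaces $E_k$ with perturbations tending to zero. Composing with the coordinate projections extends them to the single Banach space $\big(\bigoplus E_k\big)_{\ell^\infty}$, which contradicts the theorem for that space.

**Fenichel's theorem [10, 15].** Suppose that a smooth finite-dimensional system depends on a parameter $h$. Suppose that for $h=0$ it has a manifold of equilibria whose normal eigenvalues have negative real parts.

Near any compact part of this manifold, and for small $h$, there are $C^2$ coordinates, bounded together with their inverses uniformly in $h$, in which

$$q'=hf_h(q),\qquad y'=A_h(q,y)y .$$

The fields $f_h$ converge in $C^1$ to the reduced field. The variable $y$ and its derivatives with respect to the initial data decay at a uniform exponential rate. Consequently, the time-$T/h$ map converges in $C^1$ to the pair (time-$T$ map of the reduced field, $0$). The derivative of the flow is uniformly bounded up to that time.

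## References

1. P. W. Bates, K. Lu, C. Zeng, Existence and persistence of invariant manifolds for semiflows in Banach space, *Mem. Amer. Math. Soc.* 135 (1998), no. 645; Approximately invariant manifolds and global dynamics of spike states, *Invent. Math.* 174 (2008), 355–433.
2. S. Boyd, L. O. Chua, Fading memory and the problem of approximating nonlinear operators with Volterra series, *IEEE Trans. Circuits Syst.* 32 (1985), 1150–1161.
3. R. Bürger, *The Mathematical Theory of Selection, Recombination, and Mutation*, Wiley, 2000.
4. J.-E. Busse, S. Cuadrado, A. Marciniak-Czochra, Local asymptotic stability of a system of integro-differential equations describing clonal evolution of a self-renewing cell population under mutation, *J. Math. Biol.* 84 (2022), 10.
5. J.-E. Busse, P. Gwiazda, A. Marciniak-Czochra, Mass concentration in a nonlocal model of clonal selection, *J. Math. Biol.* 73 (2016), 1001–1033.
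6. À. Calsina, S. Cuadrado, Asymptotic stability of equilibria of selection-mutation equations, *J. Math. Biol.* 54 (2007), 489–511.
7. J. Coville, Convergence to equilibrium for positive solutions of some mutation-selection model, arXiv:1308.6471.
8. L. Ding et al., Clonal evolution in relapsed acute myeloid leukaemia revealed by whole-genome sequencing, *Nature* 481 (2012), 506–510.
9. A. C. Fassoni, Stochastic gradient descent on the epigenetic landscape: a unified framework for cellular plasticity, tumor heterogeneity, and the asymptotic irrelevance of fitness, arXiv:2609.37703.
10. N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, *J. Differential Equations* 31 (1979), 53–98.
11. B. Fiedler, P. Poláčik, Complicated dynamics of scalar reaction diffusion equations with a nonlocal term, *Proc. Roy. Soc. Edinburgh A* 115 (1990), 167–192.
12. P. Getto, A. Marciniak-Czochra, Y. Nakata, M. Vivanco, Global dynamics of two-compartment models for cell production systems with regulatory mechanisms, *Math. Biosci.* 245 (2013), 258–268.
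13. M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
14. J. Hofbauer, The selection mutation equation, *J. Math. Biol.* 23 (1985), 41–53.
15. C. K. R. T. Jones, Geometric singular perturbation theory, in *Dynamical Systems*, Lecture Notes in Math. 1609, Springer, 1995, 44–118.
16. F. Knauer, T. Stiehl, A. Marciniak-Czochra, Oscillations in a white blood cell production model with multiple differentiation stages, *J. Math. Biol.* 80 (2020), 575–600.
17. T. Lorenzi, A. Marciniak-Czochra, T. Stiehl, A structured population model of clonal selection in acute leukemias with multiple maturation stages, *J. Math. Biol.* 79 (2019), 1587–1621.
18. N. MacDonald, *Time Lags in Biological Models*, Springer, 1978.
19. P. Poláčik, Complicated dynamics in scalar semilinear parabolic equations in higher space dimension, *J. Differential Equations* 89 (1991), 244–271.
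20. J. A. Sanders, F. Verhulst, J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed., Springer, 2007.
21. S. Smale, On the differential equations of species in competition, *J. Math. Biol.* 3 (1976), 5–7.
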